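\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\TT{\mathcal{T}}
\newcommand\LL{\mathcal{L}}
\newcommand\A{\mathcal{A}}
\newcommand\RR{\mathcal{R}}
\newcommand\g{\mathfrak{g}}
\newcommand\s{\mathfrak{s}}
\newcommand\mf{\mathfrak}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\newcommand\inv{\mathrm{Inv}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\newtheorem{nteo}{Theorem}
\newtheorem{ncor}[nteo]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem*{ndeff}{Definition}
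\newtheorem*{nobs}{Remark}
\newtheorem{deff}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\title{Stability of $L$-foliations without cohomological hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective variety. Velazquez proved that the morphism $\phi$ sending a Lie algebra $\g$ of vector fields on $X$ to the involutive subsheaf $\TT\FF(\g)$ it generates is a local isomorphism of moduli spaces at every maximal $\g$ with $h^1(X,\TT\FF(\g))=0$. For foliations, we remove the cohomological hypothesis in three cases: all Lie algebras on $\PP^n$, semisimple Lie algebras on any $X$, and reductive Lie algebras when $h^1(X,\OO_X)=0$. In particular, the $L$-foliations on $\PP^n$ form an open subset of the moduli space of foliations. We also show that the hypothesis cannot be removed in general, even on toric Fano manifolds.
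\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex projective variety and $L=H^0(X,\TT X)$. A Lie subalgebra $\g\subseteq L$ generates an involutive subsheaf of $\TT X$, and hence an exact sequence
\[ \FF(\g):\quad 0\to \TT\FF(\g)\to \TT X\to N_{\FF(\g)}\to 0 .\]
This article asks whether every deformation of $\FF(\g)$ comes from a deformation of $\g$. We use the framework of \cite{Vel}.

\begin{ndeff} The sequence $\FF(\g)$ is a \emph{foliation} if $N_{\FF(\g)}$ is torsion-free. The foliations so obtained, namely those with globally generated tangent sheaf, are the \emph{$L$-foliations}. The algebra $\g$ is \emph{maximal} if $\g=H^0(X,\TT\FF(\g))$. We call it \emph{reductive} if the smallest algebraic subgroup of $\Aut^0(X)$ containing $\exp(\g)$ is linear and reductive.
\end{ndeff}

Let $\ov\inv\subseteq\mathrm{Quot}(\TT X)$ be the scheme of involutive subsheaves of $\TT X$, and $\inv$ its open subscheme of foliations. Let $S(d)\subseteq Gr(L,d)$ be the scheme of $d$-dimensional subalgebras. Over each stratum $S(d)_i$ of the flattening stratification for the sheaves $N_{\FF(\g)}$, the assignment $\g\mapsto\FF(\g)$ is a morphism. Together these give an $\Aut(X)$-equivariant morphism
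\[ \phi:\coprod_i S(d)_i\to\ov\inv .\]

By \cite[Theorem 1]{Vel}, $\phi$ is an isomorphism locally around every maximal $\g$ such that $h^1(X,\TT\FF(\g))=0$. In \cite{Vel} the vanishing is checked in examples by resolving $\TT\FF(\g)$. The related results of Cukierman and Pereira \cite{CP} on $\PP^n$, and the later ones of Pereira and dos Santos \cite{PS} on varieties of Borel subgroups, are stated for spaces of twisted forms and treat actions with $\TT\FF(\g)\simeq\g\otimes\OO_X$. Our main result requires no information on the cohomology, the syzygies or the singularities of the foliation.

\begin{nteo}\label{main} Let $\g\subseteq L$ be a maximal subalgebra such that $\FF(\g)$ is a foliation. Assume one of the following:
\begin{enumerate}
\item[(i)] $X=\PP^n$, and $\g$ is arbitrary;
\item[(ii)] $\g$ is semisimple, and $X$ is arbitrary;
\item[(iii)] $\g$ is reductive and $h^1(X,\OO_X)=0$.
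\end{enumerate}
Then $\phi$ restricts to an isomorphism of schemes between neighborhoods of $\g$ and $\FF(\g)$.
\end{nteo}

In cases (i) and (iii) we prove that $h^1(X,\TT\FF(\g))$ always vanishes. In case (ii) we find $H^1(X,\TT\FF(\g))\simeq\g\otimes H^1(X,\OO_X)$. So on an irregular variety the conclusion of \cite{Vel} holds although, for $\g\ne0$, its hypothesis fails.

Every $L$-foliation comes from exactly one maximal subalgebra. Case (i) therefore describes the moduli space around all $L$-foliations on $\PP^n$.

\begin{ncor}\label{open} The $L$-foliations on $\PP^n$ form an open subscheme of $\inv$. Via $\phi$, it is isomorphic to the open subscheme of $\coprod_{d,i}S(d)_i$ formed by the maximal subalgebras that define foliations.
\end{ncor}

\begin{ncor}\label{rigid} On any $X$, a foliation generated by a maximal semisimple subalgebra is rigid, that is, its $\Aut(X)$-orbit is open in $\ov\inv$.
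\end{ncor}

Theorem \ref{main} is deduced from a criterion which contains \cite[Theorem 1]{Vel} and allows $N_{\FF(\g)}$ to have torsion. It involves the $\g$-module
\[ K(\g)=\coker\big(L\to H^0(X,N_{\FF(\g)})\big)=\ker\big(H^1(X,\TT\FF(\g))\to H^1(X,\TT X)\big).\]

\begin{nteo}\label{crit} Let $\g\subseteq L$ be maximal. If $Z^1(\g,K(\g))=0$, then $\phi$ is an isomorphism locally around $\g$. If $\phi$ is an isomorphism locally around $\g$, then $\g$ acts trivially on $K(\g)$. When $\g=[\g,\g]$, the three conditions are equivalent.
\end{nteo}

\begin{nobs} The restrictions in Theorem \ref{main} cannot simply be dropped. Statement (i) fails on a toric Fano manifold of Picard number two (Example \ref{fano}). Statement (iii) fails on an irregular variety (Example \ref{ell}). Without torsion-freeness, Theorem \ref{main} and Corollary \ref{rigid} fail for $\g_2$ acting on $\PP^7$ (Example \ref{g2}). We do not know whether (i) holds on all rational homogeneous spaces.
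\end{nobs}

The reductive case rests on Knop's vanishing theorem \cite[Theorem 4.1]{Kn2}, which we adapt in Section \ref{red} to varieties whose structure sheaf has higher cohomology. The passage to arbitrary Lie algebras on $\PP^n$ is carried out in Section \ref{lin}. It uses the classification of skew-symmetric prolongations \cite{Kac,Gal}.

\section{Preliminaries}
We write $\PP(V)$ for the space of lines in $V$. Local sections of $V\otimes\OO(1)$ are rational maps $V\dashrightarrow V$ that are homogeneous of degree one, and its global sections are the elements of $\End(V)$.

\begin{deff} For a subalgebra $\g\subseteq\mf{gl}(V)$, let $N(\g)$ be the cokernel of $\g\otimes\OO\to V\otimes\OO(1)$ on $\PP(V)$. A global section of $N(\g)$ is \emph{linear} if it differs from the image of an element of $\End(V)$ by a torsion section.
\end{deff}

\begin{teo}[{\cite[Theorem 2.1]{Kol}}]\label{kollar} Let $\psi:Z\to B$ be a surjective projective morphism of quasi-projective varieties, with $Z$ smooth. Then the sheaves $R^i\psi_*\omega_Z$ are torsion-free. In particular, they vanish for $i>0$ if $\psi$ is generically finite.
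\end{teo}

\begin{lema}\label{direct} Assume moreover that $B$ is smooth, and let $Y$ be a general fiber of $\psi$. Let $f:Z\to X$ be a morphism such that $f^*:H^0(X,\Omega^i_X)\to H^0(Y,\Omega^i_Y)$ is bijective for all $i\ge0$. Then the natural map $R\Gamma(X,\OO_X)\otimes\OO_B\to R\psi_*\OO_Z$ is a quasi-isomorphism.
\end{lema}
\begin{proof} Let $e=\dim Y$. By Grothendieck duality it suffices to show that the dual maps
\[ \delta_i:R^{e-i}\psi_*\omega_{Z/B}\to H^i(X,\OO_X)^*\otimes\OO_B\qquad(i\in\mathbb Z)\]
are bijective. By Hodge symmetry they are bijective at the generic point, so they are injective by Theorem \ref{kollar}.

Let $h\in H^1(Z,\Omega^1_Z)$ be an ample class. For $\theta\in H^0(X,\Omega^i_X)$, the class $f^*\theta\cup h^{e-i}$ gives, through $\Omega^e_Z\to\omega_{Z/B}$, a global section of the source of $\delta_i$. At a general point its image is, up to a fixed nonzero factor, the functional $\eta\mapsto\int_Yf^*(\eta\wedge\theta)\wedge h^{e-i}$. This depends only on the homology class of $Y$, so the image is a constant section. By the Hodge--Riemann relations on $Y$, every functional is obtained in this way. Hence $\delta_i$ is surjective.
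\end{proof}

\subsection{Actions of reductive groups}\label{red}
Let $G$ be a connected reductive group with Lie algebra $\g$. We identify $\g^*$ with $\g$ by the trace form of a faithful representation. We need the following form of the local structure theorem.

\begin{teo}[{\cite[\S2 and \S3]{Kn1}}]\label{lst} Let $G$ act on a smooth quasi-affine variety. There exist a parabolic subgroup $P$, with Levi decomposition $\mf p=\mf m\oplus\mf p_u$, and a subalgebra $[\mf m,\mf m]\subseteq\mf m_0\subseteq\mf m$ such that:
\begin{enumerate}
\item the stabilizer in $\mf p$ of a general point is $P_u$-conjugate to $\mf m_0$;
\item a general element of $\mf c=\mf m\cap\mf m_0^\perp$ has centralizer $\mf m$ in $\g$.
\end{enumerate}
\end{teo}

Suppose that $G\subseteq GL(V)$ preserves $X\subseteq\PP(V)$, and let $F\subseteq V\otimes\OO_X(1)$ be the subsheaf generated by $\g$. Choose an equivariant birational morphism $\pi:\wt X\to X$, with $\wt X$ smooth and projective, such that $\wt F=\pi^*F/\text{torsion}$ is locally free. When $\OO_X$ has no higher cohomology, the next statement is essentially \cite[Theorem 4.1]{Kn2}. The method, which applies Koll\'ar's theorem to the moment map, is also Knop's.

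\begin{prop}\label{knop} The product $H^0(\wt X,\wt F)\otimes H^i(X,\OO_X)\to H^i(\wt X,\wt F)$ is bijective for all $i$.
\end{prop}
\begin{proof} Apply Theorem \ref{lst} to the punctured cone over $X$, and set $\mf b=(\mf m_0+\mf p_u)^\perp=\mf c+\mf p_u$. Let $T\subseteq\wt X\times\g$ be the total space of $\wt F^\vee$. Its fiber over a general $x$ is $\g_x^\perp$, where $\g_x$ is the stabilizer of a vector spanning $x$. By the first part of Theorem \ref{lst}, the subspace $C_x=(\g_x+\mf p_u)^\perp$ has codimension $\dim\mf p_u$ in $\g_x^\perp$, and $C_x+\mf p_u=\mf b$.

Let $C$ be a $P$-equivariant projective resolution of the closure in $T$ of the union of the general $C_x$. Consider the projective morphisms
\[ T\xleftarrow{\ q\ }Z=G\times^PC\xrightarrow{\ \psi\ }B=G\times^P\mf b\longrightarrow\g .\]
Let $\xi\in\mf c$ be general. By the second part of Theorem \ref{lst}, $P_u$ acts simply transitively on $\xi+\mf p_u$, and $B\to\g$ has injective differential at $[1,\xi]$. Hence $\psi$ is surjective, and $B\to\g$ and $q$ are generically finite onto their images. Since $\dim Z=\dim T$, the map $q$ is surjective. The group $P$ acts trivially on $\mf b/\mf p_u$, so $\omega_B\simeq\OO_B$. Theorem \ref{kollar} then gives $H^i(B,\OO_B)=0$ for $i>0$.

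A general fiber of $\psi$ is a translate of the fiber $Y$ of $C\to\mf b$ over $\xi$. The preimage of $\xi+\mf p_u$ in $C$ is $P_u\times Y$. It is also birational to an affine bundle over an open subset of $X$, because $C_x+\mf p_u=\mf b$. Holomorphic forms on smooth projective varieties are stable birational invariants, so Lemma \ref{direct} applies. We obtain
\[ H^0(Z,\OO_Z)\otimes H^i(X,\OO_X)\xrightarrow{\ \sim\ }H^i(Z,\OO_Z).\]
Since $T$ is smooth, the trace $Rq_*\OO_Z\to Rq_*\omega_{Z/T}\to\OO_T$ divided by $\deg q$ splits $\OO_T\to Rq_*\OO_Z$. So the analogous map for $T$ is a direct summand of this isomorphism. Its component of degree one along the fibers of $T$ is the map in the statement.
\end{proof}

\begin{cor}\label{redlin} If $\g$ is the Lie algebra of a reductive subgroup of $GL(V)$, then every section of $N(\g)$ is linear.
\end{cor}
\begin{proof} Take $X=\PP(V)$. Then $F\subseteq\pi_*\wt F\subseteq V\otimes\OO(1)$, and $\pi_*\wt F/F$ is torsion. Since $H^1(\pi_*\wt F)\subseteq H^1(\wt F)=0$, all sections of $(V\otimes\OO(1))/\pi_*\wt F$ come from $\End(V)$.
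\end{proof}

\begin{cor}\label{redh1} Let $\g\subseteq L$ be maximal and reductive, and suppose that $\FF(\g)$ is a foliation. Then $\g\otimes H^1(X,\OO_X)\to H^1(X,\TT\FF(\g))$ is bijective.
\end{cor}
\begin{proof} Let $\ov\g$ be the algebraic hull of $\g$, so that $[\ov\g,\ov\g]\subseteq\g$. The image of the stabilizer $\ov\g_x$ in $\ov\g/[\ov\g,\ov\g]$ is the Lie algebra of a subtorus, so it is the same for all general $x\in X$. The subspace $\g+\ov\g_x$ is therefore constant. Its elements are generically tangent to $\FF(\g)$, so it equals $\g$ by torsion-freeness and maximality. It follows that $E=\TT\FF(\ov\g)$ is the direct sum of $\TT\FF(\g)$ and a trivial bundle. In particular $E$ is reflexive, and it suffices to show that $H^0(E)\otimes H^1(\OO_X)\to H^1(E)$ is bijective.

Embed $X$ in some $\PP(V)$, equivariantly for the algebraic group with Lie algebra $\ov\g$. Let $G$ be the preimage of this group in $GL(V)$. The identity is a nowhere vanishing section of $\wt F$, and $\wt E=\wt F/\OO$ equals $\pi^*E/\text{torsion}$. By Proposition \ref{knop} all maps $H^i(\OO)\to H^i(\wt F)$ are injective, and so $H^1(\wt E)=H^0(\wt E)\otimes H^1(\OO_X)$. The torsion-free sheaf $\pi_*\wt E$ contains $E$ and agrees with it in codimension one, hence equals it. We conclude because $H^1(\pi_*\wt E)\to H^1(\wt E)$ is injective.
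\end{proof}

\begin{lema}\label{kahler} If $\g\subseteq L$ is semisimple, then $\g\otimes H^1(X,\OO_X)\to H^1(X,\TT X)$ is injective.
\end{lema}
\begin{proof} The kernel is a $\g$-submodule, and $\g$ acts trivially on $H^1(X,\OO_X)$. If the kernel is nonzero, it therefore contains $\g_1\otimes\ov\alpha$ for a simple ideal $\g_1$ and a holomorphic $1$-form $\alpha\ne0$. Since $\g$ is perfect, $\alpha$ vanishes on $\g$.

Let $\omega$ be a K\"ahler form invariant under a compact form of the group with Lie algebra $\g$. A component of the equivariant moment map gives $0\ne v\in\g_1$ and a real function $h$ with $\iota_v\omega=\ov\partial h$. The average of $h$ under the compact group is zero. So $\int h\,\theta=0$ for every invariant form $\theta$ of top degree.

Write $\ov\alpha\otimes v=\ov\partial y$, with $y$ a smooth vector field of type $(1,0)$. The function $\alpha(y)$ is holomorphic, hence constant. The form $\iota_y\omega+h\ov\alpha$ is $\ov\partial$-closed, so
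\[ h\ov\alpha=-\iota_y\omega+\ov\beta+\ov\partial f \]
with $\beta$ a holomorphic $1$-form. Multiply by $h\,\alpha\wedge\omega^{n-1}$, where $n=\dim X$, and integrate. We use the identity $n\,\alpha\wedge\iota_z\omega\wedge\omega^{n-1}=\alpha(z)\,\omega^n$. The first two terms on the right are then of the form $\int h\,\theta$ with $\theta$ invariant. By Stokes' theorem the third is a multiple of $\int f\alpha(v)\,\omega^n=0$. Thus $\int h^2\,\alpha\wedge\ov\alpha\wedge\omega^{n-1}=0$, which is absurd.
\end{proof}

\subsection{Skew-symmetric prolongations}
The \emph{skew-symmetric prolongation} of a subalgebra $\mf h\subseteq\mf{gl}(U)$ is the $\mf h$-module
\[ \mf h^{[1]}=\{A\in\Hom(U,\mf h)\mid A(u)u=0\text{ for all }u\in U\}.\]
Its elements satisfy $A(u)u'=-A(u')u$. The following is a consequence of Kac's classification of graded Lie superalgebras \cite{Kac}.

\begin{teo}[{\cite[Theorem 5.1]{Gal}}]\label{kac} Let $\s\subseteq\mf{gl}(U)$ be semisimple and irreducible, and let $\mf h=\s\oplus\CC\,\Id$. If $\mf h^{[1]}\neq0$, then $\s$, $U$ and the $\s$-module $(\mf h^{[1]})^*$ appear in the following table.
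\[\begin{array}{llll}
&\s&U&(\mf h^{[1]})^*\\ \hline
\mathrm{(a)}&\mf{sl}_k,\ k\ge3&\CC^k&U^*\otimes\Lambda^2U\\
\mathrm{(b)}&\mf{sl}_k,\ k\ge5&\Lambda^2\CC^k&S^2\CC^k\\
\mathrm{(c)}&\mf{so}_k,\ k\ge5&\CC^k&\Lambda^3U\\
&\mf{sl}_k,\ k\ge3&S^2\CC^k&\Lambda^2\CC^k\\
&\mf{sl}_k\oplus\mf{sl}_l,\ k,l\ge2&\CC^k\otimes\CC^l&U\\
&\mf{sp}_{2k},\ k\ge1&\CC^{2k}&U\\
&\text{simple}&\s&\CC
\end{array}\]
\end{teo}

In (b), the element attached to a symmetric matrix $q$ is the matrix product $A(u)=uq$. In (c), $A(u)$ is the contraction of a $3$-form with $u$. In both cases $A$ takes values in $\s$.

\begin{obs}\label{weights} Call a dominant weight \emph{minimal} if it is the smallest dominant weight in its class modulo the root lattice. This means that it is zero or minuscule on each simple factor. The module $(\mf h^{[1]})^*$ has a non-minimal highest weight $\beta$ only in cases (a), (b) and (c). Let $\mu$ be the highest weight of $U$. In the usual coordinates we have:
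\[\begin{array}{llll}
&\mu&\beta&\text{nonzero dominant weights }<\beta\\ \hline
\mathrm{(a)}&e_1&e_1+e_2-e_k&\mu\\
\mathrm{(b)}&e_1+e_2&2e_1&\mu\\
\mathrm{(c)}&e_1&e_1+e_2+e_3&\mu,\text{ and }e_1+e_2\text{ if $k\ge7$ is odd}
\end{array}\]
In (c) one must read $\beta=e_1+e_2$ for $k=5$, and $\beta=e_1+e_2\pm e_3$ for $k=6$. In each case $(\beta,\mu)=(\mu,\mu)$, and $\mu$ is the smallest nonzero dominant weight in the class of $\beta$.
\end{obs}

\section{$L$-foliations}
\subsection{Deformations of subalgebras and foliations}
\begin{proof}[Proof of Theorem \ref{crit}]
Write $F=\TT\FF(\g)$, $N=N_{\FF(\g)}$ and $d=\dim\g$. Let $R$ be a local Artin $\CC$-algebra, and let $F_R\subseteq\TT X\otimes R$ be an $R$-point of $\ov\inv$ reducing to $F$. By flatness, $H^0(F_R)$ has length at most $d\cdot\mathrm{length}(R)$.

Call $F_R$ \emph{liftable} if $H^0(F_R)\to\g$ is surjective. In that case lifts of a basis of $\g$ span a free direct summand of $L\otimes R$, which equals $H^0(F_R)$ by the bound on the length. It is a family of subalgebras, and it generates $F_R$ by Nakayama's lemma. Conversely, a deformation of $\g$ that generates $F_R$ equals $H^0(F_R)$, by the same bound. So $\phi$ is injective on $R$-points centered at $\g$, and its image consists of the liftable $F_R$.

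If every $F_R$ is liftable, $\phi$ is therefore \'etale at $\g$. By semicontinuity the nearby subalgebras in the stratum are maximal, so $\phi$ is also injective near $\g$. It is then an open immersion near $\g$. Thus $\phi$ is a local isomorphism at $\g$ if and only if every $F_R$ is liftable.

Let $R'\to R$ be a surjection with one-dimensional kernel $(t)$, and let $F_{R'}$ have liftable reduction $F_R$. Let $\wt\g\subseteq L\otimes R'$ be the preimage of $H^0(F_R)$. The image of $x\in\wt\g$ in the normal sheaf of $F_{R'}$ is $t\,c(x)$ for a unique $c(x)\in H^0(N)$. The class of $c(x)$ in $K(\g)$ vanishes on $tL+\mf m_{R'}\wt\g$, which is the kernel of $\wt\g\to\g$. We get a linear map $o:\g\to K(\g)$, which is zero exactly when $F_{R'}$ is liftable. Locally, $x-t\,c(x)\in F_{R'}$ for any lift of $c(x)$ to a vector field. Taking the bracket of two such sections gives
\[ o([x,y])=x\cdot o(y)-y\cdot o(x).\]
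So if $Z^1(\g,K(\g))=0$, every $F_R$ is liftable by induction on the length of $R$.

Now let $s\in H^0(N)$ have local lifts $s_i$. The fields $y+\varepsilon[y,s_i]$, with $y\in F$, generate the image of $F[\varepsilon]$ under an infinitesimal automorphism. This image does not depend on the lift. We thus get a point of $\ov\inv$ over the dual numbers, for which $o(x)=-x\cdot s$. This proves the second assertion. For the last one, note that $Z^1(\g,M)=\Hom(\g/[\g,\g],M)$ when $M$ is a trivial module.
\end{proof}

\subsection{Linear actions}\label{lin}
This section is devoted to the following statement.

\begin{teo}\label{linear} Let $\g\subseteq\mf{gl}(V)$ be any Lie subalgebra containing $\Id$. Then every global section of $N=N(\g)$ is linear.
\end{teo}

The radical of $\g$ acts by scalars on every irreducible $\g$-module. So the case of irreducible $V$ follows from Corollary \ref{redlin}.

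\begin{lema}\label{fixed} Theorem \ref{linear} holds if $\g$ has a common eigenvector $p$.
\end{lema}
\begin{proof} Write $\g=\g_p\oplus\CC\,\Id$ with $\g_pp=0$. If $v\notin\g_pv$ for general $v$, the kernel of $N(\g_p)\to N$ is $\OO$. Sections then lift, and we replace $\g$ by $\g_p$. Otherwise both $v$ and $v+p$ lie in $\g_pv$ for general $v$. In either case we now have $\g(v+tp)=\g v$ for general $v$ and all $t\in\CC$.

After subtracting an endomorphism, a section $s$ has a local lift vanishing to order two at $[p]$. Then $t\mapsto s(v+tp)\in V/\g v$ is a polynomial which tends to $0$ at infinity. So $s(v)=0$, and $s$ is torsion.
\end{proof}

From now on we may fix an irreducible submodule $W\subsetneq V$ with $\dim W\ge2$. Put $U=V/W$. The image in $U$ of a vector $v\in V$ is always denoted by $u$. Let $\s$ be a Levi subalgebra of $\g$, and let $\s_1,\dots,\s_r$ be its simple ideals that act nontrivially on $W$. Thus $\g|_W=\s_1\oplus\dots\oplus\s_r\oplus\CC\,\Id$. For $u\in U$ define
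\[ \g_u=\{\xi\in\g\mid\xi u=0\text{ in }U\},\qquad \mf l_u=\g_u|_W,\qquad \mf a_u=\{\xi v\mid\xi\in\g_u,\ \xi|_W=0\}.\]
The space $\mf a_u$ is an $\mf l_u$-submodule of $W$, independent of the lift $v$ of $u$.

Let $R_k$ be the space of homogeneous polynomial maps $A:U\to\g$ of degree $k$ with $A(u)\in\g_u$ for all $u$. Let $\A$ be the image of $R_1$ in $\Hom(U,\End W)$. Put $\mf n=\g\cap\Hom(U,W)$ and $\Sigma=\Hom(U,W)/\mf n$. On $\PP(W)$ consider
\[ \rho:\A\otimes\OO(-1)\to\Sigma\otimes\OO,\qquad A\otimes w\mapsto A(\cdot)w,\]
and let $\LL$ be its image. Finally, let $N_W\subseteq N$ be the image of $W\otimes\OO(1)$, and let $I$ be the ideal sheaf of $\PP(W)$ in $\PP(V)$.

\begin{lema}\label{reduce} Every section of $N$ is the sum of a linear section and a section of $IN_W$. Moreover, $IN_W/I^2N_W\simeq\coker\rho$.
\end{lema}
\begin{proof} The sheaf $N/N_W$ is the cokernel of $\g\otimes\OO\to U\otimes\OO(1)$, whose matrix involves only $u$. The corresponding graded $\CC[V]$-module is extended from $\CC[U]$, so it has depth at least $\dim W\ge2$. Hence all sections of $N/N_W$ come from $\Hom(V,U)$, and it suffices to treat $s\in H^0(N_W)$. By flatness of $\CC[V]$ over $\CC[U]$, the kernel $\mathcal M$ of $W\otimes\OO(1)\to N_W$ is generated by the maps $v\mapsto A(u)v$, with $A\in R_k$ and $k\ge0$.

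Let $\mf r=R_0|_W$, an ideal of $\g|_W$. We choose an $\s$-stable splitting $V=W\oplus U$ for which $R_0=\mf r\oplus\mf n$, with $\mf r$ acting by zero on $U$.
\begin{itemize}
\item If $\mf r=0$, any $\s$-stable splitting will do.
\item If $\mf r=\CC\,\Id$, take the kernel of an $\s$-invariant element of $R_0$ that restricts to $\Id$ on $W$.
\item Otherwise some $\s_j$ acts trivially on $U$. Take any $\s$-stable splitting, and let $b$ be the component in $\Hom(U,W)$ of an element of $\g$. Bracketing that element with $\s_j$ shows that $\s_jb\subseteq\g$. Applying the Casimir operator of $\s_j$ gives $b\in\g$. So $R_0=\mf r\oplus\mf n$, and $\g$ is normalized by the group $\CC^*$ that scales $U$.
\end{itemize}

The restriction of $N_W$ to $\PP(W)$ is $N(\mf r)$. In the first two cases all its sections come from $\End(W)$, and the first assertion follows. In the third case, decompose $s$ under $\CC^*$. The components of nonzero weight lie in $IN_W$. On a chart $\{x\ne0\}$ with $x\in W^*$, the invariant component has a lift that depends only on the $W$-component $w$ of $v$. By Corollary \ref{redlin}, after subtracting an element of $\End(W)$ this lift lies in $\mf rw\subseteq\g v$ for general $v$. So the invariant component is linear.

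For the second assertion, note that $(I/I^2)\otimes W(1)=\Hom(U,W)\otimes\OO_{\PP(W)}$. Suppose a local section $\sum f_i(v)\xi_iw$, with $\xi_i\in\mf r$, vanishes on $\PP(W)$. Then it equals $\sum(f_i(v)-f_i(w))\xi_iw$, which lies in the subsheaf generated by $U^*\otimes\mf r\subseteq R_1$. So $\mathcal M\cap IW(1)$ is generated by $\mf n$ and the $R_k$ with $k\ge1$. Modulo $I^2$, only $\mf n$ and the image of $\A$ remain.
\end{proof}

Fix $s\in H^0(IN_W)$. Its local lifts have the form $v\mapsto\tau(v)u$, where $\tau$ is a regular function on an open subset of $\PP(V)$ with values in $\Hom(U,W)$. By the description of $\mathcal M$, the value $s(v)\in W/\g_uv$ is well defined. If it vanishes for general $v$, then $s$ is torsion. We may thus assume that $\g_uv\ne W$ for general $v$. Considering $v+tw$ for large $t$, we get
\begin{equation}\label{proper}
\mf nu\subseteq\mf a_u\ne W\quad\text{and}\quad\mf l_uw\ne W\qquad\text{for general $u$ and all $w\in W$.}
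\end{equation}

Let $u\ne0$ and $0\ne w\in W$, and take a local lift with $\tau$ defined at $[w]$. The map $t\mapsto s(v+tw)\in W/(\g_uv+\mf l_uw)$ is a polynomial with limit $\tau(w)u$ at infinity. It is therefore constant, and
\begin{equation}\label{line}
s(v)\equiv\tau(w)u\pmod{\g_uv+\mf l_uw}.
\end{equation}

The dimension count in the next proof is in the spirit of Green's linear syzygy theorem \cite{Gr}.

\begin{lema}\label{jet} If $H^1(\PP(W),\LL)=0$, then $s$ is linear.
\end{lema}
\begin{proof} By Lemma \ref{reduce} we can subtract an element of $\Hom(U,W)$ and assume that $s\in H^0(I^2N_W)$. We may then take $\tau(w)=0$ in \eqref{line}.

Fix a general $u$. Consider the pairs $(v,[\varphi])$ such that $v$ lies over $u$, the dimension of $\g_uv$ is maximal, and $0\ne\varphi\in W^*$ vanishes on $\g_uv$. They form an irreducible variety of dimension at least $\dim W>\dim\PP(W^*)$. So for each pair there is another pair $(v+w,[\varphi])$ with $w\ne0$. Then $\varphi$ vanishes on $\mf l_uw$, and \eqref{line} gives $\varphi(s(v))=0$. Hence $s(v)=0$ for general $v$.
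\end{proof}

\begin{lema}\label{big} If some $\s_j$ is contained in $\mf l_u$ for general $u$, then $s$ is linear.
\end{lema}
\begin{proof} Write $W=W_1\otimes C$ with $W_1$ an irreducible $\s_j$-module, so that $\g|_W\subseteq\s_j\oplus\mf{gl}(C)$. For general $u$ we have $\mf a_u=W_1\otimes C_u$ with $C_u\subsetneq C$. Let $E$ be the torsion-free quotient of $C\otimes\OO_{\PP(U)}$ with general fiber $C/C_u$.

The algebra $\mf l_u$ acts on the affine space $(v+W)/\mf a_u$. By Whitehead's lemma its ideal $\s_j$ has a fixed point there. This point is unique, so it is fixed by $\mf l_u$. Solving linear equations over $\CC(\PP(U))$, we find a rational lift $o(u)\in V$ of $u$, homogeneous of degree one, with $\g_uo(u)=\mf a_u$. Then $\g_u(o(u)+w)=\mf a_u+\mf l_uw$ for all $w\in W$. Let $U^\circ\subseteq\PP(U)$ be a dense open set on which all of the above holds.

Set $\sigma(u)=s(o(u))\in W/\mf a_u$. This is a rational section of $W_1\otimes E(1)$. It is regular in codimension one, because $[o]:\PP(U)\dashrightarrow\PP(V)$ is, and locally $\sigma(u)=\tau(o(u))u$. Applying \eqref{line} to $o(u)$ and to $o(u)+w$ gives
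\begin{equation}\label{sigma}
\sigma(u)\equiv\tau(w)u\equiv s(o(u)+w)\pmod{\mf a_u+\mf l_uw}
\end{equation}
for all $[u]\in U^\circ$ and $w\ne0$. It therefore suffices to prove that $\sigma$ comes from $\Hom(U,W)$. Equivalently, we must prove that $(\varphi\otimes1)\sigma$ comes from $\Hom(U,C)$ for each $\varphi\in W_1^*$.

Choose $0\ne w_1\in\ker\varphi$ and a general $c\in C$, and let $w=w_1\otimes c$. Then $(\varphi\otimes1)(\mf l_uw)\subseteq\CC c$. By \eqref{sigma}, the section $\delta=(\varphi\otimes1)(\sigma-\tau(w))$ of $E(1)$ is a multiple of the section $c$ of $E$ at every point of $U^\circ$. Write $\delta=g\,c$, with $g$ a rational section of $\OO(1)$. By Bertini's theorem, any prime divisor on which $c$ vanishes meets $U^\circ$, and $c$ vanishes on it to order one. Since $\delta$ also vanishes on such a divisor, $g$ has no poles. So $g$ is a linear form, as required.
\end{proof}

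\begin{lema}\label{small} If no $\s_j$ is contained in $\mf l_u$ for general $u$, then $H^1(\PP(W),\LL)=0$.
\end{lema}
\begin{proof} \emph{Step 1: the structure of $\A$.} Let $\mathrm{pr}_j:\g\to\s_j$ be the projection, and put $A_j=\mathrm{pr}_j\circ A$ for $A\in R_1$. We claim that $A_j$ vanishes on the space of invariants $U^{\s_j}$.

Suppose that $A_j(u)\ne0$ for some $u\in U^{\s_j}$. The $\s_j$-module $R_1(u)\subseteq\g$ then contains a submodule $\mf m$ which $\mathrm{pr}_j$ maps isomorphically onto $\s_j$. On a composition factor of $U$, the kernel of $\mathrm{pr}_j$ commutes with $\s_j$. By equivariance, each $x\in\mf m$ acts there as $\mathrm{pr}_j(x)$. Hence $\mf mU+U^{\s_j}=U$. The identity $A(u)u'=-A(u')u$, valid for all $A\in R_1$, gives $\mf mU\subseteq\g u$. So $\exp(\g)U^{\s_j}$ contains a Euclidean neighborhood of $u$. At all points $u'$ of this neighborhood we have $\s_j\subseteq\mf l_{u'}$. This condition is constructible, so it holds for general $u'$, against the hypothesis. The claim follows.

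Fix a composition series of $U$. Let $U_j=U'/U''$ be the topmost factor on which $\s_j$ acts nontrivially. If there is none, then $A_j=0$ and we put $U_j=0$. Let $\mf h_j=\g|_{U_j}$. For $u''\in U''$ and $u'\in U'$ we have $A(u'')u'=-A(u')u''\in U''$, so $A(u'')$ acts by zero on $U_j$. Thus $A$ induces an element of $\mf h_j^{[1]}$. Moreover $A_j$ factors through $U/(U^{\s_j}+U'')\simeq U_j$, and it is the $\s_j$-component of that element.

Let $\A_0=\A\cap(U^*\otimes\Id)$. We have shown that the $\s$-module $\A/\A_0$ is a subquotient of $\bigoplus_j\mf h_j^{[1]}$. We also note:
\begin{equation}\label{rankone}
\text{if $U_0\subseteq U$ is an $\s$-submodule, then $\mf n|_{U_0}$ contains no map of rank one.}
\end{equation}
Indeed, the images of the $\exp(\s)$-translates of such a map span $W$. This would give $\mf nu=W$ for general $u\in U_0$, hence for general $u\in U$, against \eqref{proper}.

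\smallskip
\emph{Step 2: a bound on weights.} Suppose that $H^1(\LL)\ne0$. Let $-\nu$ be a lowest weight of this $\s$-module, let $\lambda$ be the highest weight of $W$, and put $\kappa=\lambda+\nu$. We claim that for every general strictly dominant $\gamma$ there is a highest weight $\beta$ of $(\A/\A_0)^*$ such that
\begin{equation}\label{bound}
\beta\equiv\kappa\text{ modulo the root lattice},\qquad(\beta,\gamma)>(\kappa,\gamma).
\end{equation}

Take a weight basis $w_0,w_1,\dots$ of $W$, with dual basis $x_i$ and weights $\lambda_i$. Order it so that $(\lambda_0,\gamma)>(\lambda_1,\gamma)>(\lambda_i,\gamma)$ for $i\ge2$. This is possible because $\lambda_0=\lambda$, and $\lambda_1$ is $\lambda$ minus a simple root, so both have multiplicity one. Let $Z=\{x_0=x_1=0\}$ and $Y=\PP(W)\setminus Z$.

By \eqref{rankone}, $\A_0\otimes\OO(-1)$ is a subbundle of $\Sigma\otimes\OO$. Let $\LL'$ be the quotient of $\LL$ by it. Then $H^1(\LL')=H^1(\LL)$, and $\LL'$ is a subsheaf of a vector bundle with quotient $\coker\rho$. The associated varieties of $\coker\rho$ are $\s$-invariant, so they contain the point $[w_0]\notin Z$. Hence $H^1_Z(\LL')=0$, and $H^1(\LL')$ embeds in $H^1(Y,\LL')$.

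Since $Y$ is a union of two affine open sets, $H^1(Y,\LL')$ is a quotient of $(\A/\A_0)\otimes H^1(Y,\OO(-1))$. The last factor is spanned by the monomials
\[ x_0^{-a}x_1^{-b}\prod_{i\ge2}x_i^{c_i},\qquad a,b\ge1,\quad c_i\ge0,\quad\sum c_i=a+b-1.\]
The weight $\chi=a\lambda_0+b\lambda_1-\sum c_i\lambda_i$ of such a monomial is congruent to $\lambda$ and satisfies $(\chi,\gamma)>(\lambda,\gamma)$. So $\chi+\nu$ is a weight of $(\A/\A_0)^*$ for some such $\chi$. The highest weight of an irreducible summand containing it satisfies \eqref{bound}.

\smallskip
\emph{Step 3: the possibilities for $W$.} A minimal weight $\beta$ cannot satisfy \eqref{bound}. So $\beta$ is one of the weights of Remark \ref{weights}, for some $(\s_j,U_j)$ of type (a), (b) or (c).

The component $\kappa_i$ of $\kappa$ on $\s_i$ is nonzero and dominant for $1\le i\le r$. Let $\gamma_i$ be the highest weight of $U_i$ if $(\s_i,U_i)$ has one of these three types, and any nonzero dominant weight of $\s_i$ otherwise. Let $\gamma$ tend to $\sum\gamma_i$ in \eqref{bound}. By Remark \ref{weights} we obtain, for some $j$,
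\[ \sum_{i=1}^r(\kappa_i,\gamma_i)\le(\beta,\gamma_j)=(\gamma_j,\gamma_j)\le(\kappa_j,\gamma_j).\]
All terms on the left are positive, so $r=1$.

Now vary $\gamma$ in \eqref{bound}. We see that $\kappa_1$ lies in the convex hull of the Weyl orbits of the weights $\beta$ attached to $U_1$. It is congruent to them and is not one of them. So $\kappa_1$ appears in the last column of the table in Remark \ref{weights}. (For $\mf{so}_6$, its entries belong to $\{0,\pm1\}$ and have odd sum, which leaves only $e_1$.) The weights in that column are fundamental, so $\lambda=\kappa_1$. Therefore either $W\simeq U_1$ as $\s_1$-modules, or $W$ is the adjoint module of $\s_1=\mf{so}_k$ with $k\ge7$ odd.

\smallskip
\emph{Step 4: type (a).} Here $W\simeq U_1$, and the image of $R_1$ in $\mf h_1^{[1]}$ contains all traceless tensors. Let $u$ be general, with image $u_1\in U_1$. Take $z\in U_1^*$ with $z(u_1)=1$, and $B\in\mf{sl}(\ker z)$, extended by $Bu_1=0$. The tensor $(y,y')\mapsto z(y)By'-z(y')By$ is traceless, and its value at $y=u_1$ is $B$. So $\mf l_u$ contains $B$ up to the addition of a scalar. Taking commutators gives $\mf{sl}(\ker z)\subseteq\mf l_u$. If $w\notin\CC u_1$, then $\mf l_uw$ contains $\ker z$ for every such $z$ with $z(w)=0$. As $k\ge3$, this gives $\mf l_uw=W$, against \eqref{proper}.

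\smallskip
\emph{Step 5: types (b) and (c).} Let $\RR=\ker\rho$, so that $H^1(\LL)=H^2(\RR)$. The sheaf $\RR$ is saturated in $\A\otimes\OO(-1)$, with general fiber
\[ \RR_w=\{A\in\A\mid A(\cdot)w\in\mf n\}.\]
If $\dim\RR_w\le1$, then $\RR$ is zero or a line bundle. In that case $H^2(\RR)=0$, because $\dim\PP(W)\ge4$.

By Step 1 there is an $\s$-stable splitting $U=U_1\oplus U_0$ such that every $A\in\A$ has the form $A_1+a\,\Id$, with $A_1\in\mf h_1^{[1]}$ extended by zero on $U_0$, and $a\in U^*$. Let $A\in\RR_w$. By \eqref{rankone} we have $a|_{U_0}=0$, so $A(\cdot)w$ lies in $\mf n_1=\mf n\cap\Hom(U_1,W)$. The Cartan component of $U_1^*\otimes W$, generated by the product of the highest weight vectors, has multiplicity one. By \eqref{rankone}, $\mf n_1$ projects to zero in it.

Suppose first that $W=U_1$. Then $A_1(\cdot)w=-A_1(w)$ lies in $\s_1\subseteq\End(W)$, which also projects to zero in the Cartan component. A nonzero decomposable tensor has nonzero projection, since this projection is multiplication of sections on the flag variety. Hence $a=0$. Let $\mathcal B=\A\cap\mf h_1^{[1]}$. If $\s_1\subseteq\mf n_1$, then $\RR=\mathcal B\otimes\OO(-1)$. Otherwise $\RR_w=\{A\in\mathcal B\mid A(w)=0\}$, and for $\mathcal B\neq0$ there are three possibilities:
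\begin{itemize}
\item In type (b), $\RR_w$ consists of the symmetric matrices $q$ with $wq=0$, where $w$ is a general skew matrix. It has dimension at most one.
\item In type (c) with $\mathcal B=\Lambda^3U_1^*$, the Koszul complex gives $\RR=\Omega^3_{\PP(W)}(2)$.
\item In type (c) with $k=6$, $\mathcal B$ may be an eigenspace of the Hodge star. Then $\RR_w=0$, because $w$ is not isotropic.
\end{itemize}
In every case $H^2(\RR)=0$, by Bott's formula in the second.

Suppose finally that $W=\mf{so}_k$ with $k\geq7$ odd. The other two components of $\Hom(U_1,W)$ consist of the maps $u\mapsto u\wedge b$, with $b\in U_1$, and of contractions with $3$-forms. So for $A\in\RR_w$ there is a vector $b$, depending linearly on $A$, such that the endomorphism $[A_1(u),w]+a(u)w$ applied to $u$ gives
\[ A_1(u)wu+a(u)wu=(u,u)b-(b,u)u\qquad\text{for all }u\in U_1.\]
A general $w$ has distinct eigenvalues, and its kernel is spanned by a non-isotropic vector $e$. Taking $u=e$ shows that $b\in\CC e$. Suppose $b=0$. Pairing with $wu$ gives $a=0$. Polarizing at eigenvectors $y,y'$ with eigenvalues $t,t'$ then gives $(t'-t)A_1(y)y'=0$, so $A_1=0$. Hence $\dim\RR_w\le1$.

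In all cases $H^2(\RR)=0$, which contradicts the assumption made in Step 2.
\end{proof}

Lemmas \ref{jet}, \ref{big} and \ref{small} show that every section of $IN_W$ is linear. With Lemma \ref{reduce}, this proves Theorem \ref{linear}.

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{main}] By Theorem \ref{crit} it suffices to show that $K(\g)=0$.

In case (i), write $X=\PP(V)$ and let $\widehat\g$ be the preimage of $\g$ in $\mf{gl}(V)$. By the Euler sequence, $N(\widehat\g)=N_{\FF(\g)}$. This sheaf is torsion-free, so Theorem \ref{linear} says that $K(\g)=0$. Since $H^1(\PP^n,\TT\PP^n)=0$, we also get $h^1(\PP^n,\TT\FF(\g))=0$.

Case (ii) follows from Corollary \ref{redh1} and Lemma \ref{kahler}. Case (iii) follows from Corollary \ref{redh1}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{open} and \ref{rigid}] Maximality and torsion-freeness are open conditions on each stratum. For $X=\PP^n$, the morphism $\phi$ is injective and a local isomorphism on the locus where both hold. It is therefore an open immersion there, and its image is the set of $L$-foliations.

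A semisimple subalgebra satisfies $H^1(\g,L/\g)=0$, so its orbit in $S(d)$ is open \cite{Rich}. Corollary \ref{rigid} now follows from Theorem \ref{main}(ii) and the equivariance of $\phi$.
\end{proof}

We finish with the counterexamples announced in the introduction. In the first two we use that a map of vector bundles which is injective on fibers outside codimension two has torsion-free cokernel, and that in a family of such maps the cokernel is flat.

\begin{ej}\label{fano} \emph{An unstable $L$-foliation on a toric Fano manifold.} Let
\[ p:X=\PP\big(\CC^2\otimes\OO(-1)\oplus S^7\CC^2\otimes\OO\big)\to\PP^2 .\]
The bundle $\OO_X(1)$ is nef and relatively ample, so $\omega_X^\vee=\OO_X(10)\otimes p^*\OO(1)$ is ample. Multiplication of binary forms makes $S^6\CC^2\otimes\OO(1)=\OO(1)^7$ act by maps from the first summand to the second. These give commuting vertical vector fields. The resulting map $p^*\OO(1)^7\to\TT X$ is injective on fibers outside codimension two. So for every $7$-tuple $f$ of cubics without common zeros, the rank $6$ bundle
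\[ E_f=\ker\big(f:\OO(1)^7\to\OO(4)\big)\]
pulls back to the tangent sheaf of a foliation. These foliations form a flat family with irreducible base.

If $f$ consists of the $6\times6$ Pfaffians of a general skew $7\times7$ matrix of linear forms, the Buchsbaum--Eisenbud resolution \cite{BE} gives $0\to\OO(-3)\to\OO^7\to E_f\to0$. We obtain an $L$-foliation whose maximal algebra is abelian of dimension $7$.

On the other hand, the cubics $x^3,y^3,z^3,xyz,x^2y,y^2z,z^2x$ generate all quartics. Hence $h^0(E_f)=21-15=6$ for general $f$. Since $c_1(E_f)=3\neq0$, such an $E_f$ is not globally generated. So the general member of the family is not an $L$-foliation.
\end{ej}

\begin{ej}\label{ell} \emph{A torus acting on an irregular variety.} Let $M$ be a line bundle of nonzero degree on an elliptic curve, and let $X=\PP(\OO^2\oplus M^{\oplus2})\times\PP^2$. Let $v$ be the vector field that scales $M$, and let $v'$ be a diagonal vector field on $\PP^2$ with isolated zeros. The Atiyah algebra of $M$ acts on the first factor. It is a non-split extension of $\OO$ by $\OO$, locally spanned by $v$ and a lift $\partial$ of the translation field.

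For $t\in\CC$, the commuting fields $v$ and $v'+t\partial$ are independent outside codimension two. They span a flat family of foliations $\FF_t$. The foliation $\FF_0$ has trivial tangent sheaf, and its maximal algebra is that of a two-dimensional torus. For $t\ne0$, the sheaf $\TT\FF_t$ is the pullback of the Atiyah algebra, so $h^0(\TT\FF_t)=1$ and $\FF_t$ is not an $L$-foliation.
\end{ej}

\begin{ej}\label{g2} \emph{The algebra $\g_2$ on $\PP^7$.} Let $\g_2\subseteq\mf{so}_7$ act on $\PP(\CC^7\oplus\CC)$, and let $F\subseteq F'$ be the subsheaves they generate. For every nonzero $v\in\CC^7$ we have $\g_2v=v^\perp=\mf{so}_7v$. So $F'/F$ is supported at the origin of the chart $\CC^7$. A global section of $F'$ has the quadratic form as a first integral, so it belongs to $\mf{so}_7$. Comparing linear parts at the origin shows that $\g_2$ is maximal.

The homogeneous quadratic vector fields in $F'$ form a space of dimension $7\cdot28-84=112$, which has no $\g_2$-invariants. Those in $F$ form a subspace of dimension at most $7\cdot14=98$. The quotient embeds in $H^0(F'/F)\subseteq H^0(N_{\FF(\g_2)})$. It meets the image of $L$ trivially, because $H^0(F')$ consists of linear fields. So $\g_2$ acts nontrivially on $K(\g_2)$, and by Theorem \ref{crit} the morphism $\phi$ is not a local isomorphism at $\g_2$.

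Now take a quadratic field in $F'$ but not in $F$. Its local flow at the origin moves $F$ among the involutive subsheaves of $F'$ of the same finite colength. By the proof of Theorem \ref{crit}, the tangent vector of this family is not in the image of $d\phi$. It is therefore not tangent to the orbit, and $\FF(\g_2)$ is not rigid in $\ov\inv$.
\end{ej}

\end{document}
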